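# Discrepancy and eigenvalues of Cayley graphs and hypergraphs: sharp bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kohayakawa, Rödl and Schacht proved that small discrepancy forces a small second eigenvalue in abelian Cayley graphs of any density. Conlon and Zhao extended this to vertex-transitive graphs. We extend it to vertex-transitive $k$-uniform hypergraphs and find the optimal dependence for every $k\ge3$. Discrepancy $\delta$ forces second eigenvalue $O(\delta^{1-1/k})$. Relative to an arbitrary invariant host hypergraph, the optimal bound is $O((\delta\log\log(1/\delta))^{2/k})$, and the double logarithm is necessary. This answers a question of Briët and Rao. The main tool is a multilinear Grothendieck inequality for $L^2\cap L^\infty$. For abelian Cayley graphs we also show that the best constant is $4\sqrt2$.

## 1. Introduction

Finite sets carry the uniform probability measure unless stated otherwise. A *form* is a function $T:V^k\to\mathbb R$, where $V$ is finite. Write
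$$T(f_1,\dots,f_k)=\sum_{v\in V^k}T(v)\prod_i f_i(v_i),\qquad \|T\|_{[p]}=\sup_{\|f_i\|_p\le1}|T(f_1,\dots,f_k)|,$$
with the supremum over real functions. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $k$.

A *$k$-graph* is a $k$-uniform hypergraph. As in [4], parallel edges and repeated vertices are allowed. Let $P_H$ be the distribution on $V^k$ of a random edge of $H$ listed in random order, and let $U$ be the uniform distribution. For regular $k$-graphs $H,K$ on $V$, put
$$\operatorname{disc}(H,K)=\max_{S_i\subseteq V}|(P_H-P_K)(S_1\times\dots\times S_k)|,\qquad \lambda(H,K)=\|P_H-P_K\|_{[k]}.$$
Define $\operatorname{disc}(H)$ and $\lambda(H)$ by replacing $P_K$ with $U$.

The parameter $\lambda(H,K)$ is the spectral expansion of Briët and Rao [4]. For a $d$-regular graph, $d\lambda(H)$ is the largest absolute value of a nontrivial eigenvalue. For sets $S_i$ of densities $s_i$, the definition gives the mixing lemma
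$$|(P_H-P_K)(S_1\times\dots\times S_k)|\le\lambda(H,K)\,(s_1\cdots s_k)^{1/k}.\tag{1}$$
In particular $\operatorname{disc}\le\lambda$. We are concerned with the converse.

### Previous results

For sparse graphs the converse is false in general. Kohayakawa, Rödl and Schacht [8] proved it for abelian Cayley graphs. Conlon and Zhao [6] proved
$$\lambda(H)\le4K_G\operatorname{disc}(H)$$
for all vertex-transitive graphs. Here $K_G\in(1.67,1.79)$ is Grothendieck's constant; see [11] for recent bounds. Bannink, Briët, Labib and Maassen [1] showed that $4K_G$ is optimal for real-weighted vertex-transitive graphs.

For dense hypergraphs, discrepancy is equivalent to an $L^2$ spectral gap, by Lenz and Mubayi [10] and Hàn [7]. Cohen, Mubayi, Ralli and Tetali [5] proved hypergraph converses in the style of Bilu and Linial [2], which assume a mixing inequality at every scale.

Briët and Rao [4] asked whether (1) has a converse for Cayley hypergraphs, as it does for Cayley graphs by [6, 8]. Their Cayley hypergraph $\operatorname{Cay}(\Gamma,q,S)$ has the edges
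$$\{u^{q_1}g_1,\dots,u^{q_k}g_k\}\qquad(u\in\Gamma,\ g\in S),$$
where $S$ is a multiset in $\Gamma^k$ and each map $u\mapsto u^{q_i}$ is a bijection of the finite group $\Gamma$. For $q=\mathbf 1=(1,\dots,1)$ it is invariant under left translation. I know of no previous answer to their question.

### New results

Put $\ell(\delta)=\log\log(16/\delta)$.

**Theorem 1.** *Let $k\ge3$ and $0<\delta\le1$.*

**(a)** *If $H$ is a vertex-transitive $k$-graph with $\operatorname{disc}(H)\le\delta$, then*
$$\lambda(H)\lesssim\delta^{1-1/k}.$$

**(b)** *If a group acting transitively on $V$ preserves both $H$ and $K$, and $\operatorname{disc}(H,K)\le\delta$, then*
$$\lambda(H,K)\lesssim(\delta\,\ell(\delta))^{2/k}.$$
*Moreover, all sets of densities $s_1\ge\dots\ge s_k$ satisfy*
$$|(P_H-P_K)(S_1\times\dots\times S_k)|\lesssim\delta\sqrt{s_1s_2}.\tag{2}$$

**(c)** *For every sufficiently small $\delta$, both bounds on $\lambda$ are attained up to constant factors by Cayley hypergraphs with $q=\mathbf 1$. In (a) the group can be abelian. In (b) one can take $H\subseteq K$.*

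There is no assumption on density. The examples in (c) may have parallel edges and repeated vertices. Regularity cannot replace transitivity. For example, take two disjoint complete $k$-graphs, with repeated vertices allowed, on $\delta n$ and $(1-\delta)n$ vertices, with multiplicities that equalise the degrees. This has discrepancy $O(\delta)$ and $\lambda\ge1-\delta$.

**Corollary 2 (the Briët–Rao question).** *Let $k\ge3$, $K=\operatorname{Cay}(\Gamma,q,S)$ and $H=\operatorname{Cay}(\Gamma,q,S')$ with $S'\subseteq S$.*

1. *If $q=\mathbf 1$, or if $\Gamma$ is abelian, then $\operatorname{disc}(H,K)\le\delta$ implies both conclusions of Theorem 1(b).*
2. *Without either assumption, one can have $\operatorname{disc}(H,K)\to0$ and $\lambda(H,K)\ge1/2$.*
3. *Even for $q=\mathbf 1$, the ratio of $\lambda(H,K)$ to the best constant in (1) is unbounded.*

The upper bounds rest on the following inequality.

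**Theorem 3.** *Let $k\ge2$, and let $\mu$ be a positive measure of any total mass on a finite set $\Omega$. Suppose that $\varphi_{i,v}:\Omega\to[-1,1]$ satisfies $\int\varphi_{i,v}^2\,d\mu\le1$ for all $i\in[k]$ and $v\in V$. Then every form $T$ satisfies*
$$\Big|\sum_{v\in V^k}T(v)\int\prod_i\varphi_{i,v_i}\,d\mu\Big|\lesssim\|T\|_{[\infty]}.$$

For counting measure this is the multilinear Grothendieck inequality of Blei [3] and Tonge [12]. Our application needs atoms of arbitrarily small mass.

Finally, in the original setting of [8], we replace $4K_G>6.68$ by the optimal constant $4\sqrt2<5.66$.

**Theorem 4.** *Every abelian Cayley graph satisfies $\lambda(H)\le4\sqrt2\operatorname{disc}(H)$. The constant is best possible, even for simple graphs of arbitrarily small discrepancy.*

**The one-set condition of [8].** Suppose that $H$ is a simple regular $k$-graph on $n$ vertices, and that $e(S)=(1\pm\delta)e(H)\binom{|S|}k/\binom nk$ whenever $|S|\ge\delta n$. Then $\operatorname{disc}(H)\lesssim\delta+1/n$, so Theorem 1(a) also applies under this hypothesis.

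To see this, let $K$ be the complete simple $k$-graph and $T=P_H-P_K$. Then $|T(S^k)|\le\delta$ for all $S$, using regularity for small sets. Since $T(f,\dots,f)$ is affine in each value of $f$, it is bounded by $\delta$ for all $f\in[0,1]^V$. Polarisation gives $\operatorname{disc}(H,K)\lesssim\delta$. Finally, $P_K$ is within $O(1/n)$ of $U$ in total variation.

## 2. The multilinear Grothendieck inequality

For $\Phi:V^k\to\mathbb C$, write $\langle T,\Phi\rangle=\sum_vT(v)\Phi(v)$.

The proof borrows the tensor-power device of Krivine [9] and the use of Riesz products from Blei [3]. We normalise the factors of the Riesz product to have modulus one and take the product over a Poisson process.

**Proof of Theorem 3.** Let $\|\Phi\|_\pi$ be the infimum of $\sum_j|c_j|$ over representations
$$\Phi=\sum_jc_j\,a_{j,1}\otimes\dots\otimes a_{j,k},\qquad a_{j,i}:V\to\mathbb C,\quad|a_{j,i}|\le1.$$
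This norm is submultiplicative under pointwise products, and $\|1\|_\pi=1$. Splitting into real and imaginary parts gives $|\langle T,\Phi\rangle|\le2^k\|T\|_{[\infty]}\|\Phi\|_\pi$.

Fix $V$. Let $\mathcal B_k$ be the set of all kernels $\Phi(v)=\int\prod_i\varphi_{i,v_i}\,d\mu$ as in the theorem, and let $M_k=\sup_{\Phi\in\mathcal B_k}\|\Phi\|_\pi$. These kernels are bounded pointwise by $1$, so $M_k<\infty$. The set $\mathcal B_k$ is closed under negation and, by taking product measures, under pointwise products. By induction on $k$, it suffices to prove
$$M_k\le11\Lambda,\qquad\text{where }\Lambda=k+\sum_{j=2}^{k-1}\binom kjM_j.$$

Fix $\Phi\in\mathcal B_k$ and put $u_{i,v}=1-\sqrt{1-\varphi_{i,v}^2}$, so that $0\le u_{i,v}\le\varphi_{i,v}^2$. Expand
$$\int\Big(\prod_i(1-u_{i,v_i})-1\Big)d\mu=A(v)+R(v),\qquad R(v)=(-1)^k\int\prod_iu_{i,v_i}\,d\mu.$$
Then $R\in\mathcal B_k$. Each term of $A$ is either a function of one variable bounded by $1$, or a member of $\mathcal B_j$ in $j$ of the variables, where $2\le j<k$. Hence $\|A\|_\pi\le\Lambda$.

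Let $0<t\le1/4$ and $\sigma\in\{\pm1\}$. Take the following independent random objects:

- a Poisson variable $\nu$ of mean $t\mu(\Omega)$;
- points $\omega_1,\omega_2,\dots$ with law $\mu/\mu(\Omega)$;
- vectors $\varepsilon^1,\varepsilon^2,\dots$, uniform among the vectors in $\{\pm1\}^k$ with product $\sigma$.

The functions
$$a_i(v)=\prod_{r\le\nu}\big(1-u_{i,v}(\omega_r)+\mathrm i\,\varepsilon_i^r\varphi_{i,v}(\omega_r)\big)$$
have modulus one. Any $k-1$ entries of $\varepsilon^r$ are independent uniform signs. The Poisson generating function therefore gives
$$\mathbb E\,a_1\otimes\dots\otimes a_k=\exp\big(t(A+R+\sigma\mathrm i^k\Phi)\big).$$
So this exponential has $\pi$-norm at most $1$. Multiply it by $e^{-tA}$ and take half the difference between the two values of $\sigma$. This shows that
$$\Psi=\mathrm i^{-k}e^{tR}\sinh(\mathrm i^kt\Phi)\qquad\text{satisfies}\qquad\|\Psi\|_\pi\le e^{t\Lambda}.$$

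Now $\Psi-t\Phi$ is a power series in $R$ and $\Phi$ without constant term. All its monomials lie in $\mathcal B_k$, and the absolute values of its coefficients sum to $e^t\sinh t-t\le t/2$. Thus
$$t\|\Phi\|_\pi\le e^{t\Lambda}+tM_k/2.$$
Take the supremum over $\Phi$ and put $t=1/(4\Lambda)$. This gives $M_k\le8e^{1/4}\Lambda\le11\Lambda$. ∎

Call a form $T$ *transitive* if some finite group $G$ has $k$ transitive actions on $V$, one for each coordinate, with $T(gv_1,\dots,gv_k)=T(v)$. Summing out coordinates preserves transitivity and does not increase $\|T\|_{[\infty]}$. The *mass* of $T$ is $\sum_v|T(v)|$. If $T$ is transitive, each one-coordinate marginal of $|T|$ is the uniform measure multiplied by the mass.

The next lemma uses the averaging argument from [6], credited there to Naor and Raghavendra.

**Lemma 5.** *Let $T$ be transitive, $k\ge2$, and $s_1\ge s_2>0$. Suppose that $f_i:V\to\mathbb C$ satisfy $|f_i|\le1$, $\|f_1\|_2^2\le s_1$, and $\|f_i\|_2^2\le s_2$ for $i\ge2$. Then*
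$$|T(f_1,\dots,f_k)|\lesssim\sqrt{s_1s_2}\,\|T\|_{[\infty]}.$$

*Proof.* We may assume that the $f_i$ are real. After multiplying $f_1$ by $\sqrt{s_2/s_1}$, we may also assume $s_1=s_2=s$. Apply Theorem 3 with $\Omega=G$, with $\mu$ uniform of total mass $1/s$, and with $\varphi_{i,v}(g)=f_i(gv)$. Transitivity gives $\int\varphi_{i,v}^2\,d\mu\le1$. By invariance, the sum in Theorem 3 equals $T(f_1,\dots,f_k)/s$. ∎

Since $\|P_H-P_K\|_{[\infty]}\le2^k\operatorname{disc}(H,K)$, this proves (2).

## 3. The upper bounds in Theorem 1

Let $k\ge3$. Fix real functions $f_i$ with $\|f_i\|_k\le1$, and put $F=f_1\otimes\dots\otimes f_k$. We use a decomposition into level sets, as in [2].

Let the *level* $a_i(v)$ be the least integer $a\ge0$ with $a\equiv i\pmod k$ and $|f_i(v)|\le2^a$. Put
$$g_i=2^{-a_i}f_i,\qquad w(a)=2^{ka}\sum_i\Pr(a_i=a).$$
Then $|g_i|\le1$. Since $2^{a_i}\le2^k\max(1,|f_i|)$, we have
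$$\sum_aw(a)=\sum_i\mathbb E\,2^{ka_i}\lesssim1,\qquad\Pr(a_i\ge b)\lesssim2^{-kb}.\tag{3}$$
On $V^k$ we abbreviate $a_i(v_i)$ to $a_i$. These $k$ levels are always distinct.

We use the following observation in both proofs.

$(*)$ *If $E$ is defined by linear equations in the levels with integer coefficients, then the bound of Lemma 5 remains valid when the tensor product of the test functions is multiplied by $1_E$.*

Indeed, the identity $1_{\{m=0\}}=\int_0^1e^{2\pi\mathrm im\theta}d\theta$ writes $1_E$ as an average of tensor products of functions of modulus one.

### Proof of Theorem 1(a)

Put $T=P_H-U$. Let $L\ge0$ be the integer with $2^{-k(L+1)}<\delta\le2^{-kL}$.

For $1\le j<k$ and $0\le b<c$, let $E_j(b,c,m)$ be the event
$$a_j=b,\qquad a_{j+1}=c,\qquad a_i>c\ \ (i\ge j+2),\qquad\sum_{i\ge j+2}a_i=m.$$
Apply Lemma 5, (3) and $(*)$ to the marginal of $T$ on coordinates $j,\dots,k$. This gives
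$$|\langle T,1_{E_j(b,c,m)}\rangle|\lesssim\delta\,2^{-k(b+c)/2}.\tag{4}$$
For $j=1$, the same bound holds with the factor $g_1\otimes\dots\otimes g_k$ inserted. For $j=k-1$, only $m=0$ occurs and the marginal is bilinear. In that case Lemma 5, applied with the exact densities in whichever order they occur, improves (4) by the factor $\sqrt{w(b)w(c)}$.

Let $b_1<\dots<b_k$ be the levels in increasing order. Partition $V^k$ according to the least $j\in\{1,\dots,k-1\}$ with $b_{j+2}+\dots+b_k\le L$. Such a $j$ exists because the sum is empty for $j=k-1$. We bound the contribution of each part to $\langle T,F\rangle$.

**The part $j=1$.** Split according to which coordinates carry $b_1$ and $b_2$, and relabel these as $1$ and $2$. By (4), the contribution is
$$\lesssim\sum_{b<c}\ \sum_{m\le L}\delta\,2^{b+c+m-k(b+c)/2}\lesssim\delta2^L.$$

**The parts $j\ge2$.** Split according to the order of the levels, and relabel so that $a_1<\dots<a_k$. On the resulting piece, $|F|$ is at most the nonnegative kernel
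$$\Phi=\sum_{b<c,\ \ m\le L<c+m}2^{jb+c+m}\,1_{E_j(b,c,m)}.$$
The contribution is therefore at most
$$\langle P_H+U,\Phi\rangle=2\langle U,\Phi\rangle+\langle T,\Phi\rangle.$$
Pointwise, $\Phi\le2^{-(k-1)L}2^{ja_j}\prod_{i>j}2^{ka_i}$. Independence and (3) give $\langle U,\Phi\rangle\lesssim2^{-(k-1)L}$.

For $\langle T,\Phi\rangle$ we use (4). If $j\le k-2$, then $jb+c-k(b+c)/2\le-c/2$ for $0\le b\le c$, as one checks at the two endpoints. Hence
$$|\langle T,\Phi\rangle|\lesssim\delta2^L\sum_cc\,2^{-c/2}\lesssim\delta2^L.$$
If $j=k-1$, the improved form of (4) and Cauchy–Schwarz give
$$|\langle T,\Phi\rangle|\lesssim\delta\sum_{b<c}2^{-(k/2-1)(c-b)}\sqrt{w(b)w(c)}\lesssim\delta.$$

Altogether, $|\langle T,F\rangle|\lesssim\delta2^L+2^{-(k-1)L}\lesssim\delta^{1-1/k}$. ∎

### Proof of Theorem 1(b)

It remains to apply the following proposition to $P_H-P_K$.

**Proposition 6.** *If $T$ is transitive, has mass $O(1)$, and satisfies $\|T\|_{[\infty]}\lesssim\delta$, then $\|T\|_{[k]}\lesssim(\delta\ell(\delta))^{2/k}$.*

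*Proof.* We show that for every integer $L\ge1$,
$$|\langle T,F\rangle|\lesssim2^{-L}+\delta\,2^{(k/2-1)L}\log(2L).\tag{5}$$
The proposition follows by taking the least $L\ge1$ with $2^{-L}\le(\delta\ell(\delta))^{2/k}$, for which $\log(2L)\lesssim\ell(\delta)$.

Put $h=\max_ia_i$ and $D=kh-\sum_ia_i$. Where $D>L$, we have $|F|\le2^{-L}\sum_i2^{ka_i}$. The marginals of $|T|$ are uniform, so by (3) this region contributes $O(2^{-L})$.

**Cells.** Partition the region $D\le L$ into cells by fixing:

- the pair of coordinates with the two lowest levels, which we relabel $\{1,2\}$;
- the value of $D$;
- the values $d_i=h-a_i$ for $i\ge3$, relabelled so that $d_3$ is largest.

Put $x=\max(a_1,a_2)$ and $y=a_3$. A cell has the form $E\cap\{x<y\}$, where $E$ is the system
$$a_i=a_3+d_3-d_i\quad(i\ge4),\qquad a_1+a_2=2a_3-e,$$
with $e=D-2d_3-\sum_{i\ge3}d_i$. On $E$, the quantity
$$\kappa=2^{\sum_ia_i-k(a_1+a_2)/2}=2^{(k/2-1)D-(k/2)\sum_{i\ge3}d_i}$$
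is constant. The sum of $\kappa$ over all cells is $O(2^{(k/2-1)L})$. So it suffices to show that each cell contributes $O(\delta\kappa\log(2L))$.

**Separating $x$ from $y$.** Let $r=\lceil\log_2L\rceil$. On a cell, $0<y-x\le D\le2^r$. For an integer $\tau\ge1$, put $W(\tau)=\gcd(\tau,2^r)$.

Exactly one integer of $(x,y]$ maximises $W$. Indeed, this interval contains at most one multiple of $2^r$, and between two odd multiples of a power of two lies an even multiple. Writing $W=W(\tau)$, the integer $\tau$ is the maximiser if and only if
$$\tau-W\le x<\tau\le y<\tau+W.$$
Split the cell according to $\tau$. Split further according to whether $a_1\in[\tau-W,\tau)$ and $a_2<\tau$, or $a_1<\tau-W$ and $a_2\in[\tau-W,\tau)$.

In either case, $a_3$ and one of $a_1,a_2$ lie in specified intervals of length $W$. The equations $E$ then confine each level to an interval of at most $3W$ integers. The position of this interval relative to $\tau$ depends only on $W$, the cell and the case. So each piece can be written as
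$$E\cap\{a_i\in I_i\text{ for all }i\},$$
where each $I_i$ is contained in the interval just described, $I_1,I_2\subseteq(-\infty,\tau)$, and $I_3,\dots,I_k\subseteq[\tau,\infty)$.

Put $w_\tau=\sum_i\sum_{a\in I_i}w(a)$. For fixed $W$, the values of $\tau$ are multiples of $W$, so these intervals have bounded overlap. By (3),
$$\sum_{\tau:\,W(\tau)=W}w_\tau\lesssim1.\tag{6}$$

**Estimating a piece.** Define
$$F_i=\begin{cases}g_i\,1_{\{a_i\in I_i\}}\,2^{k(a_i-\tau)/2}&i=1,2,\\ g_i\,1_{\{a_i\in I_i\}}&i\ge3.\end{cases}$$
Then $|F_i|\le1$ and $\|F_i\|_2^2\le2^{-k\tau}w_\tau$ for every $i$. The restriction of $F$ to the piece equals $\kappa2^{k\tau}1_E\,F_1\otimes\dots\otimes F_k$. By Lemma 5 and $(*)$, the piece contributes $O(\delta\kappa w_\tau)$.

There are $r+1$ values of $W$. Summing with (6) proves (5). ∎

## 4. Sharpness: proof of Theorem 1(c)

### 4.1 The exponent $1-1/k$

Let $\Gamma=\mathbb F_2^{2r}$ and $n=4^r$. The bent function $b(x)=(-1)^{x_1x_2+\dots+x_{2r-1}x_{2r}}$ has mean $n^{-1/2}$, and all its Fourier coefficients have modulus $n^{-1/2}$. With normalised convolution, it follows that $\|f*b\|_2=n^{-1/2}\|f\|_2$.

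Let $H=\operatorname{Cay}(\Gamma,\mathbf 1,S)$, where $S=\{g\in\Gamma^k:b(g_1+g_3)=b(g_2+g_3)\}$. Define
$$B(f_1,\dots,f_k)=\mathbb E\big[(f_1*b)(f_2*b)f_3\big]\prod_{i>3}\mathbb Ef_i,$$
and let $B^{\rm sym}$ be its average over all orderings of the arguments. Since $2\cdot1_S(g)=1+b(g_1+g_3)b(g_2+g_3)$, we have
$$P_H-U=\frac{B^{\rm sym}-U/n}{1+1/n}.$$
Cauchy–Schwarz gives $\|B\|_{[\infty]}\le1/n$, so $\operatorname{disc}(H)\le2/n$.

Now evaluate at $(b,b,1_{\{0\}},1,\dots,1)$. In this order, $B$ equals $1/n$. Every ordering with $1_{\{0\}}$ in the third slot gives a nonnegative value. Every other ordering gives absolute value at most $n^{-3/2}$, and $U/n$ contributes at most $n^{-2}$.

The product of the $L^k$ norms of these functions is $n^{-1/k}$. Hence $\lambda(H)\gtrsim n^{-1+1/k}$ for large $n$. Choosing the least $r$ with $2/n\le\delta$ shows that (a) is sharp.

### 4.2 The double logarithm

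We first build a pair of distributions that bounded product tests can barely distinguish. We then realise them as Cayley hypergraphs.

**Step 1: a random triple.** Let $N$ be a large integer. Throughout this subsection, $h$ and $d$ range over the integers with
$$4N<h\le5N,\qquad\sqrt N\le d\le N.$$
Put $Z=\sum_d1/d\asymp\log N$ and $A=\mathbb Z\cap[\sqrt N,5N]$. Let $(\alpha_1,\alpha_2,\alpha_3)$ take the following values:

- the *special* value $(h+d-4N,\ h-d,\ h)$ with probability $2^{-h}/(dZ)$, for each $h,d$;
- each of $(a,0,0)$ and $(0,a,0)$ with probability $2^{-a}$, for each $a\in A$;
- $(0,0,0)$ with the remaining probability, which tends to $1$ as $N\to\infty$.

Every nonzero value $a$ taken by $\alpha_i$ lies in $A$ and satisfies
$$2^{-a}\le\Pr(\alpha_i=a)\le2^{1-a}.\tag{7}$$
For $i=3$ the probability is exactly $2^{-a}$. For $i=1,2$, each $d$ gives at most one special triple with $\alpha_i=a$, and that triple has $h\ge a$.

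**Lemma 7.** *For large $N$, real functions $u_i$ of $\alpha_i$ satisfy*
$$\mathbb E\big[1_{\rm special}|u_1u_2|\big]\le\rho\,\|u_1\|_2\|u_2\|_2,\qquad\rho=N^22^{-2N},\tag{8}$$
$$|\mathbb E\,u_1u_2u_3|\le\|u_1\|_2\|u_2\|_2\|u_3\|_4.\tag{9}$$
*The norms are taken with respect to the laws of the $\alpha_i$.*

*Proof.* By (7), $|u_i(a)|\le2^{a/p}\|u_i\|_p$ for $a\ne0$. There are at most $N^2$ special triples, each of probability at most $2^{-h}$. This gives (8).

Suppose first that each $u_i$ vanishes at $0$. We claim that, with $\theta\to0$ as $N\to\infty$,
$$|\mathbb E\,u_iu_j|\le\theta\|u_i\|_2\|u_j\|_2\quad(i\ne j),\qquad|\mathbb E\,u_1u_2u_3|\le\theta\|u_1\|_2\|u_2\|_2\|u_3\|_4.\tag{10}$$
These products are supported on special triples. The estimate used for (8) gives the factors $N^22^{-2N}$, $N^22^{-3N/2}$ and $N^22^{-\sqrt N/2}$ for the pairs $12$, $13$ and $23$, and the factor $N^22^{-3N/4}$ for the triple product. This proves (10). By Cauchy–Schwarz, we may also assume $|\mathbb Eu_i|\le\theta\|u_i\|_2$.

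A mean-zero function $v_i$ equals $u_i-\mathbb Eu_i$, where $u_i=v_i-v_i(0)$. The last inequality gives $\|u_i\|_p\le2\|v_i\|_p$ for $p=2,4$. Expanding the products shows that (10) holds for mean-zero functions, with $O(\theta)$ in place of $\theta$.

Now take arbitrary $u_i$, normalised so that the three norms in (9) equal $1$. Write $u_i=m_i+v_i$ with $m_i=\mathbb Eu_i$, and put $\eta=\max_i\|v_i\|_2$. Then
$$|m_1m_2m_3|\le\sqrt{1-\eta^2}\le1-\eta^2/2.$$
Since $\|v_3\|_4\le2$, the other terms of $\mathbb E\,u_1u_2u_3$ total $O(\theta\eta^2)$. This proves (9) for large $N$. ∎

As usual for hypercontractive inequalities, (9) extends to any number of independent copies of the triple. To see this, apply it to the absolute values in one copy at a time.

**Step 2: two distributions.** Take $n$ independent copies of the triple, indexed by $x\in[n]$. Let $\mathbf a_i$ be the vector of $i$-th entries for $i\le3$, and put $\mathbf a_i=\mathbf a_3$ for $3<i\le k$.

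Fix $\sigma\in\{\pm1\}$. Independently for each $x$, choose uniform signs $\varepsilon_1(x),\dots,\varepsilon_k(x)$, conditioned to have product $\sigma$ if the triple at $x$ is special. Put $X_i=(\mathbf a_i,\varepsilon_i)$. Write $\mathbb E_\sigma$ for the resulting expectation, and let $\Delta=(\mathbb E_+-\mathbb E_-)/2$.

**Lemma 8.** *For every $n$ and all real functions $F_i$ with $|F_i|\le1$,*
$$\Big|\Delta\prod_iF_i(X_i)\Big|\lesssim2^{-2N}/Z.$$

*Proof.* Expand in the signs:
$$F_i(\mathbf a,\varepsilon)=\sum_{J\subseteq[n]}F_{i,J}(\mathbf a)\prod_{x\in J}\varepsilon(x).$$
Parseval gives $\sum_JF_{i,J}^2\le1$ pointwise. Averaging over the signs gives
$$\Delta\prod_iF_i(X_i)=\sum_{|J|\text{ odd}}\mathbb E\Big[1_{\{\text{all }x\in J\text{ special}\}}\prod_iF_{i,J}(\mathbf a_i)\Big].$$

For $|J|\ge3$, bound the factors with $i\ge3$ by $1$. Apply (8) at each position in $J$ and Cauchy–Schwarz at every other position. These terms total at most
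$$\rho^3\sum_J\|F_{1,J}\|_2\|F_{2,J}\|_2\le\rho^3\lesssim2^{-2N}/Z.$$

For $J=\{x\}$, put $\mu_x=\sum_{i\le3}\mathbb EF_{i,\{x\}}^2$. Then $\sum_x\mu_x\le3$, so it suffices to bound this term by $O(\mu_x2^{-2N}/Z)$. We may assume $\mu_x>0$. Choose an integer $\tau$ with $\mu_x\le2^{-\tau}<2\mu_x$.

For $i\le3$ and each nonzero value $a$ of $\alpha_i$, put
$$\gamma_i(a)=\mathbb E\big[F_{i,\{x\}}^2\mid\mathbf a_i(x)=a\big]^{1/2}\le1,\qquad p_i(a)=2^{(\tau-a)/2}\gamma_i(a).$$
Set $p_i(a)=0$ for all other integers $a$. By (7), $\sum_ap_i(a)^2\le1$.

Condition on the triple at $x$, bound the factors with $i>3$ by $1$, and apply (9) to the other $n-1$ positions. The conditional $L^4$ norm of $F_{3,\{x\}}$ is at most $\gamma_3(h)^{1/2}$. The term for $J=\{x\}$ is therefore at most
$$\frac{2^{-\tau-2N}}Z\sum_{h,d}\frac{p_1(h+d-4N)\,p_2(h-d)\,\gamma_3(h)^{1/2}}d$$
in absolute value. We show that the sum is $O(1)$ by considering three ranges.

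- **$h<\tau$.** For fixed $h$, Cauchy–Schwarz bounds the sum of $p_1p_2/d$ over $d$ by $1$. Since $p_3\le1$, we have $\gamma_3(h)^{1/2}\le2^{(h-\tau)/4}$, which is summable over this range.
- **$h-d>\tau$.** For fixed $a=h-d$, Cauchy–Schwarz gives $\sum_dp_1(a+2d-4N)/d=O(1)$. Also $p_2(a)\le2^{(\tau-a)/2}$, which is summable over $a>\tau$.
- **$h-d\le\tau\le h$.** Put $r=\tau-h+d\ge0$ and $s=h+d-\tau\ge1$, so that $r+s=2d$. By Hilbert's inequality, this range contributes at most
$$2\sum_{r\ge0,\ s\ge1}\frac{p_2(\tau-r)\,p_1(\tau+s-4N)}{r+s}\le2\pi.$$

This proves the lemma. ∎

**Step 3: the Cayley hypergraphs.** Define $\varphi_i\in\mathbb R^n$, as a function of $X_i$, by
$$\varphi_i(x)=\varepsilon_i(x)\,2^{\mathbf a_i(x)/k}\,1_{\{\mathbf a_i(x)\ne0\}}.$$
The product $\prod_i\varphi_i(x)$ vanishes unless $x$ is special. Hence
$$\Delta\sum_x\prod_i\varphi_i(x)=n\sum_{h,d}\frac{2^{-h}}{dZ}\,2^{(kh-4N)/k}=nN2^{-4N/k}.\tag{11}$$

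Keep $N$ fixed and let $n$ be large. Let $z$ be a list containing each number $\pm2^{a/k}$, for $a\in A$, exactly $\lceil2^{1-a}n\rceil$ times. Let $m$ be its length. Then $\sum_j|z_j|^k\le30Nn$.

By (7) and the law of large numbers, with probability tending to $1$ the nonzero entries of $\varphi_i$ form a sub-multiset of $z$. When they do not, redefine $\varphi_i=0$. The entries are bounded in terms of $N$, so this changes (11) by $o(n)$.

Put $M=n+km$, and let $f\in\mathbb R^M$ be $z$ padded with zeros. Divide $[M]$ into one common block of size $n$ and $k$ private blocks of size $m$. Form $\psi_i\in\mathbb R^M$ by placing $\varphi_i$ in the common block, the unused entries of $z$ in the $i$-th private block, and zeros elsewhere. Then
$$\sum_{x\in[M]}\prod_i\psi_i(x)=\sum_{x\in[n]}\prod_i\varphi_i(x).$$
Each $\psi_i$ is a rearrangement of $f$. So $\psi_i=f\circ g_i^{-1}$ for some $g_i\in\Gamma=\operatorname{Sym}(M)$ that depends only on $X_i$.

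All our probabilities are rational. Choose multisets $S_+,S_-$ in $\Gamma^k$, of equal size, whose uniform distributions are the laws of $(g_1,\dots,g_k)$ for $\sigma=+1$ and $\sigma=-1$. Put
$$H=\operatorname{Cay}(\Gamma,\mathbf 1,S_+),\qquad K=\operatorname{Cay}(\Gamma,\mathbf 1,S_+\uplus S_-).$$
Then $(P_H-P_K)(F_1,\dots,F_k)$ is the average of $\Delta\prod_iF_{\pi(i)}(ug_i)$ over $u\in\Gamma$ and permutations $\pi$ of $[k]$. By Lemma 8, for a constant $C$,
$$\operatorname{disc}(H,K)\le\delta_N:=C\,2^{-2N}/\log N.$$

For the lower bound on $\lambda$, take $F(g)=f(g^{-1}(1))$. Then
$$\|F\|_k^k\le\frac{30Nn}M,\qquad\mathbb E_u\prod_iF(ug_i)=\frac1M\sum_x\prod_i\psi_i(x).$$
By (11), $\lambda(H,K)\ge2^{-4N/k}/31$ for large $n$.

Given small $\delta$, take the least large $N$ with $\delta_N\le\delta$. Then $\delta\ell(\delta)\asymp2^{-2N}$, so $\lambda(H,K)\gtrsim(\delta\ell(\delta))^{2/k}$. This completes the proof of Theorem 1. ∎

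## 5. Proof of Corollary 2

**Part 1.** For $q=\mathbf 1$, Theorem 1(b) applies directly. Suppose that $\Gamma$ is abelian, written additively. For a permutation $\pi$ of $[k]$, let $Q_\pi$ average a form over the translations
$$(v_i)_i\mapsto(v_i+q_{\pi(i)}u)_i,\qquad u\in\Gamma.$$
These operators are commuting projections, and they increase neither the mass nor $\|\cdot\|_{[\infty]}$. Every form in the range of $Q_\pi$ is transitive.

The form $T=P_H-P_K$ is a sum of forms, one from the range of each $Q_\pi$. Hence $\prod_\pi(I-Q_\pi)T=0$. Numbering the projections $Q_1,\dots,Q_{k!}$, we obtain
$$T=\sum_jQ_j\prod_{i<j}(I-Q_i)\,T.$$
Each summand is transitive, has mass $O(1)$, and has $[\infty]$-norm $O(\delta)$. Apply Lemma 5 and Proposition 6 to each.

**Part 2.** Let $\Gamma=\operatorname{Sym}(n)$ with $n\equiv1\pmod4$ large, and let $q=(1,-1,1,\dots,1)$. Let $S$ consist of the tuples $(g,g^{-1},g,\dots,g)$ with $g\in\operatorname{Sym}(n)$, and let $S'$ consist of those with $g\in\operatorname{Alt}(n)$. A random edge is $\{x,gx^{-1}g^{-1},x,\dots,x\}$, where $x$ is uniform and independent of $g$.

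If $x$ has a cycle of even length, it commutes with an odd permutation. The conditional laws of the edge in $H$ and $K$ then agree. A random permutation has a cycle of even length with probability tending to $1$, so $\operatorname{disc}(H,K)\to0$.

The $n$-cycles form two conjugacy classes under $\operatorname{Alt}(n)$, and odd permutations interchange them. Let $C$ be one of these classes. An $n$-cycle is conjugated to its inverse by a product of $(n-1)/2$ transpositions, so $C=C^{-1}$. If $s$ is the density of $C$, then $P_H(C^k)=s$ and $P_K(C^k)=s/2$. By (1), $\lambda(H,K)\ge1/2$.

**Part 3.** Take the examples of Section 4.2 and sets of densities $s_1\ge\dots\ge s_k$. By (2) and regularity, the left side of (1) is
$$\lesssim\min(\delta\sqrt{s_1s_2},\,s_k)\le(\delta\sqrt{s_1s_2})^{2/k}s_k^{1-2/k}\le\delta^{2/k}(s_1\cdots s_k)^{1/k}.$$
So the best constant in (1) is $O(\delta^{2/k})$, while $\lambda(H,K)\gtrsim(\delta\ell(\delta))^{2/k}$. ∎

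## 6. Abelian Cayley graphs: proof of Theorem 4

We use Krivine's theorem [9] that the Grothendieck constant of order two is $\sqrt2$. It says that for every real matrix $T$ and all unit vectors $u_x,v_y\in\mathbb R^2$,
$$\Big|\sum_{x,y}T(x,y)\langle u_x,v_y\rangle\Big|\le\sqrt2\,\|T\|_{[\infty]}.$$

**Upper bound.** The matrix $T=P_H-U$ has zero row and column sums. Writing sign functions as $2\cdot1_S-1$ gives $\|T\|_{[\infty]}=4\operatorname{disc}(H)$. The normalised eigenvalue belonging to a nontrivial character $\chi$ is
$$\sum_{x,y}T(x,y)\operatorname{Re}\big(\chi(x)\overline{\chi(y)}\big).$$
The real part is an inner product of unit vectors in $\mathbb R^2$. Hence $\lambda(H)\le4\sqrt2\operatorname{disc}(H)$.

**Sharpness.** We use a circulant version of the CHSH matrix. Define $c:\mathbb Z_8\to\mathbb R$ by $c(\pm1)=1$, $c(\pm3)=-1$, and $c=0$ elsewhere. Fix $0<\theta\le1$.

In $\mathbb Z_8\times\mathbb Z_n$, include each pair $\{a,-a\}$ with $a\ne0$ in the generating set independently with probability $(1+\theta c(a_1))/2$. By Hoeffding's inequality and a union bound, with high probability every character sum is within $O(\sqrt{n\log n})$ of its mean. Thus $P_H-U$ is within $o(1)$ of
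$$T_0(f,g)=\theta\,\mathbb E_{x,y}\,c(x_1-y_1)f(x)g(y)$$
in the norm $\|\cdot\|_{[2]}$, and hence also in $\|\cdot\|_{[\infty]}$.

The character $e^{\pi\mathrm ix_1/4}$ gives $\|T_0\|_{[2]}\ge\theta\sqrt2/4$.

To bound $\|T_0\|_{[\infty]}$, it suffices to consider functions on $\mathbb Z_8$. For $|g|\le1$, put $G(y)=g(y)-g(y+4)$. The values of $\sum_yc(\,\cdot-y)g(y)$ at $x$ and $x+2$ are $G(x+1)\pm G(x-1)$. Their absolute values sum to at most $4$. Since $\mathbb Z_8$ splits into four pairs $\{x,x+2\}$, we get $\|T_0\|_{[\infty]}\le16\theta/64=\theta/4$.

Therefore $\operatorname{disc}(H)\le\theta/16+o(1)$ and $\lambda(H)\ge\theta\sqrt2/4-o(1)$. The ratio tends to $4\sqrt2$. ∎
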